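\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\un}{\underline{n}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\begin{document}

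\title{Random generation of finite simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two random elements of a finite simple group, or of a finite simple associative algebra, generate it with probability tending to $1$ as its order grows. We solve the corresponding problem for Lie algebras of characteristic $p>3$. Let $L$ be a finite simple Lie algebra of such a characteristic. Let $P(L)$ be the probability that two random elements generate $L$, and let $m(L)$ be the least index of a proper subalgebra. We show that $P(L)\to 1$ if and only if $m(L)\to\infty$, and that the rate is polynomial in $m(L)$. For restricted algebras, which include all forms of the classical ones, we deduce that $P(L)\to 1$ as $|L|\to\infty$. In general the lower limit of $P(L)$ as $|L|\to\infty$ is $24/25$. Hence all but finitely many finite simple Lie algebras of characteristic greater than $3$ are $2$-generated.
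\end{abstract}

\subjclass[2020]{Primary 17B50; Secondary 17B20, 60B15}

\maketitle

\section{Introduction}

Dixon \cite{D} conjectured in 1969 that two random elements of a finite simple group $G$ generate it with probability tending to $1$ as $|G|\to\infty$. He proved this for alternating groups, and the proof was completed by Kantor and Lubotzky \cite{KL} and by Liebeck and Shalev \cite{LS}. The same statement holds for finite simple associative algebras \cite{NP, KMP}. Sercombe and Shalev \cite{SS} derived it from the list of maximal subalgebras, and expressed the rate of convergence in terms of the least index of a proper subalgebra.

Much less is known for Lie algebras. Over an algebraically closed field, simple Lie algebras are $2$-generated in characteristic $0$ by Kuranishi \cite{Ku}, and in characteristic $p>3$ by Bois \cite{B}. Over finite fields even the existence of a generating pair is a recent topic. Cantor, Jezernik and Zozaya \cite{CJZ} settled it for $\mathfrak{sl}_n$, and Choudhary, Kishnani and Singh \cite{CKS} for the other split Chevalley algebras in odd characteristic. Barbieri, Jezernik and Mi\v{s}\v{c}i\v{c} \cite{BJM} studied random pairs, and the resulting diameters, in classical Lie algebras of a fixed type over $\F_p$ with $p\to\infty$. As far as we know, random generation has remained open for every family of unbounded dimension over a fixed finite field, and $2$-generation has remained open for the non-classical algebras in general.

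In this paper we treat all finite simple Lie algebras of characteristic greater than $3$.

Let $k$ be a finite field of characteristic $p>3$, and let $L$ be a finite (non-abelian) simple Lie algebra over $k$. The centroid of $L$ is a finite extension $F=\F_q$ of $k$, and $\Lb:=L\otimes_F\Fb$ is simple. Put $N:=\dim_FL$. By the Block--Wilson--Strade--Premet classification \cite{PS1, PS2}, $\Lb$ is classical, of Cartan type or a Melikyan algebra. We call $L$ \textit{classical} if $\Lb$ is. As usual, this includes the exceptional root systems. Define
$$P(L):=\frac{|\{(x,y)\in L\times L : x \text{ and } y \text{ generate } L \text{ over } k\}|}{|L|^2},$$
and let $m(L)$ be the least value of $|L|/|B|$ for a proper $k$-subalgebra $B$ of $L$. In all our statements both $k$ and $p$ may vary.

\begin{thm}\label{main} There are absolute constants $c,C>0$ such that every finite simple Lie algebra $L$ of characteristic greater than $3$ satisfies
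$$m(L)^{-2}\le 1-P(L)\le C\,m(L)^{-c}.$$
In particular, $P(L)\to 1$ if and only if $m(L)\to\infty$.
\end{thm}

One cannot replace $m(L)$ by $|L|$ here. The Zassenhaus algebra $W(1;n)$ over $\F_q$ has dimension $p^n$ and a subalgebra of codimension $1$, so $P(W(1;n))\le 1-q^{-2}$ for all $n$. For restricted algebras, however, the literal analogue of Dixon's conjecture is true.

\begin{cor}\label{restricted} Let $L$ be a finite simple restricted Lie algebra of characteristic greater than $3$, for instance a classical one. Then $P(L)\to 1$ as $|L|\to\infty$.
\end{cor}

Our next result shows that, asymptotically, no family behaves worse than the Zassenhaus algebras.

\begin{thm}\label{liminf} Let $L$ be a finite simple Lie algebra of characteristic greater than $3$ with centroid $\F_q$. Then $P(L)\ge 1-q^{-2}-o(1)$ as $|L|\to\infty$. Moreover,
$$\liminf_{|L|\to\infty}P(L)=24/25.$$
\end{thm}

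\begin{cor}\label{twogen} All but finitely many finite simple Lie algebras of characteristic greater than $3$ are generated by two elements, even as Lie rings.
\end{cor}

We do not decide whether any exceptions occur in Corollary \ref{twogen}. The hypothesis on the characteristic is needed in all four statements. Indeed, by \cite{CJZ}, the simple algebras $\mathfrak{psl}_3(\F_{3^e})$ and $\mathfrak{psl}_4(\F_{2^e})$ are not $2$-generated for any $e$.

The results above follow from two more precise estimates. A classical $L$ of large dimension is linear, unitary, symplectic or orthogonal, and so has a natural module.

\begin{thm}\label{classical} Let $L$ be classical, with centroid $\F_q$ and natural module of dimension $n$. If $n$ exceeds an absolute constant then $1-P(L)\le q^{-n/400}$.
\end{thm}

The stabiliser of a line shows that $m(L)\le q^{2n}$, so this is sharp apart from the constant $400$.

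A non-classical $L$ has a natural filtration $(L_i)_{i\in\mathbb{Z}}$, in which $L_0$ is a proper subalgebra. Put $d:=\dim_FL/L_0$.

\begin{thm}\label{cartan} Let $L$ be non-classical, with $q$, $N$ and $d$ as above.

$(i)$ If $d$ exceeds an absolute constant then $q^{-2d}\le 1-P(L)\le q^{-2d+O(\log d)}$.

$(ii)$ If $N$ is large enough in terms of $d$ then $1-P(L)\le q^{-2}+q^{-N^{1/(2d)}}$.
\end{thm}

We start from the method of \cite{SS}. There $1-P$ is bounded by the sum of the inverse squares of the indices of the maximal subalgebras, and the sum is estimated one type at a time. For a matrix algebra the types are reducible, extension field and subfield subalgebras. No list of maximal subalgebras is available in our setting. We therefore estimate the sum only over certain families that can be counted, and show that a random pair is unlikely to generate a proper subalgebra outside them.

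For classical algebras this leads back to the three types of \cite{SS}. The reduction uses Kuranishi's idea of separating root vectors by the eigenvalues of $\ad x$, which also underlies \cite{CJZ, CKS}. For non-classical algebras we count the subalgebras $B$ with $B+L_3=L$. The reduction to these comes from a study of the iterated $p$-th powers of a random element.

Section \ref{prelim} deals with subfields and bounded dimension, and collects what we need about graded Lie algebras. Theorem \ref{classical} is proved in Section \ref{secclassical}. In Section \ref{seccount} we count subalgebras of non-classical algebras, and in Section \ref{seccartan} we use this to prove Theorem \ref{cartan}. The remaining statements are deduced in Section \ref{secmain}.

\section{Preliminaries}\label{prelim}

We keep the notation $L$, $p$, $F=\F_q$ and $N$. Implied constants are absolute, and random elements are uniform and independent. A pair that generates $L$ over $\F_p$ also generates it over $k$. So we assume that $k=\F_p$ when proving upper bounds for $1-P(L)$.

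Let $F'$ be a subfield of $F$. An \textit{$F'$-form} of $L$ is an $F'$-subalgebra $B$ such that $B\otimes_{F'}F\to L$ is bijective. If $[F:F']$ is prime we call $B$ a \textit{subfield subalgebra}.

\begin{lemma}\label{forms} If $x$ and $y$ generate $L$ over $F$ but not over $\F_p$, then they lie in a subfield subalgebra.
\end{lemma}

\begin{proof} Let $B$ be the $\F_p$-subalgebra that they generate, and let $A$ be the unital subring of $\End_F(L)$ generated by $\ad B$. As $\Lb$ is simple, $FA=\End_F(L)$. So the radical of $A$ is zero and the centre of $A$ is a subfield $F'$ of $F$. By Wedderburn's theorems $A$ is a matrix algebra over $F'$. The simple algebra $A\otimes_{F'}F$ maps onto $\End_F(L)$, whence $A\cong M_N(F')$.

Let $I$ be a simple $A$-submodule of $B$. Then $I$ is an ideal of $B$ with $\dim_{F'}I=N$ and $FI=L$, so it is an $F'$-form of $L$. Since $I$ has trivial centre, it is its own normaliser in $I\otimes_{F'}F$. Thus $B=I$ and $F'\ne F$. Now extend scalars to a maximal subfield containing $F'$.
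\end{proof}

\begin{lemma}\label{bounded} $1-P(L)\le 3N^2q^{-1/2}$.
\end{lemma}

\begin{proof} We use the Schwartz--Zippel lemma: a non-zero polynomial of degree $e$ over $F$ vanishes at a random point with probability at most $e/q$.

By \cite{B}, $\Lb$ is generated by two elements. So it has a basis consisting of $N$ Lie monomials of length at most $N$ in these elements. The determinant of the same monomials in $x$ and $y$ is a non-zero polynomial over $F$ of degree at most $N^2$. Hence $x$ and $y$ fail to generate $L$ over $F$ with probability at most $N^2/q$.

By Engel's theorem for $\Lb$, some coefficient of the characteristic polynomial of $\ad x$ is a non-constant polynomial in $x$. Its degree is at most $N$. If $x$ lies in a subfield subalgebra then this coefficient lies in a proper subfield of $F$, which leaves at most $2q^{1/2}$ values. This has probability at most $2Nq^{-1/2}$, and Lemma \ref{forms} finishes the proof.
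\end{proof}

We now recall the graded Lie algebras of Cartan and Melikyan type over $\Fb$; see \cite[Chapter 4]{SF} and \cite[\S\S4.2, 4.3]{St}. For $\un=(n_1,\dots,n_d)$ put $|\un|=\sum n_i$. Let $\OO=\OO(d;\un)$ be the divided power algebra of dimension $p^{|\un|}$ in $\xi_1,\dots,\xi_d$, with partial derivatives $\partial_1,\dots,\partial_d$. Each $\xi_i$ has degree $1$, except that $\xi_d$ has degree $2$ in the contact case.

We call a graded Lie algebra $\g=\bigoplus\g_i$ \textit{standard of type $X$}, where $X\in\{W,S,H,K\}$, if
$$X(d;\un)^{(2)}\subseteq\g\subseteq X(d;\un)$$
with the natural grading. Here $d\ge 3$ in type $S$. The Melikyan algebra $M(n_1,n_2)$ with its natural grading is \textit{standard of type $M$}. In that case $p=5$, and we put $\OO=\OO(2;\un)$ and $d=5$. A graded algebra over $F$ is standard if it becomes so over $\Fb$.

We use the classification in the following form; see \cite{PS1, PS2} and \cite[\S\S4.2, 4.3, 6.1]{St}.

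\begin{theorem}\label{classification} A finite-dimensional non-classical simple Lie algebra over an algebraically closed field of characteristic $p>3$ has a natural descending filtration whose associated graded algebra is standard. Isomorphisms preserve the natural filtrations.
\end{theorem}

Apply the last sentence to $\Lb$ and its Galois twists. It shows that the natural filtration of $\Lb$ comes from a filtration $(L_i)$ of $L$, and that $\gr L$ is standard.

We also need the Recognition Theorem of Kac and of Benkart, Gregory and Premet \cite{BGP}.

\begin{theorem}\label{recognition} Let $\g$ be a finite-dimensional $\mathbb{Z}$-graded Lie algebra over $\Fb$ such that

$(a)$ $\g_0$ is a direct sum of ideals which are abelian, classical simple, or $\mathfrak{gl}_j$, $\mathfrak{sl}_j$ or $\mathfrak{pgl}_j$ with $p\mid j$;

$(b)$ $\g_{-1}$ is an irreducible $\g_0$-module;

$(c)$ no non-zero element of $\g_{\ge0}$ centralises $\g_{-1}$;

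$(d)$ no non-zero element of $\g_{\le0}$ centralises $\g_1$.

\noindent Then $\g$ is classical simple or some $\mathfrak{pgl}_j$, graded so that $\dim\g_i=\dim\g_{-i}$ for all $i$, or $\g$ is of Cartan or Melikyan type with the natural grading or its reverse.
\end{theorem}

Besides the standard algebras, the last case allows the conformal types $CS$ and $CH$, which extend $S$ and $H$ by one element of degree $0$.

Let $\g$ be standard. Put $\g_-:=\g_{<0}$ and let $\s$ be the last term of the derived series of $\g$. Facts (C1)--(C4) below are read off from the usual bases of these algebras. Fact (C5) is part of the description of their derivations in \cite[\S7.1]{St}.

\begin{itemize}
\item[(C1)] The algebra $\s$ is simple, and $\s_i=\g_i$ for $i\le 2$. The subalgebra $\g_-$ has dimension $d$ and is generated by $\g_{-1}$. Also $\dim\g_{\le2}\le 5d^4$.

\item[(C2)] We have $|\dim\g-\kappa p^{|\un|}|\le d$, where $\kappa=d,\,d-1,\,1,\,1,\,5$ in types $W,S,H,K,M$ respectively. In particular $d$ and $|\un|$ are $O(\log\dim\g)$.

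\item[(C3)] Conditions $(a)$--$(d)$ hold for $\g$, and $\dim\g_2>\dim\g_{-2}$.

\item[(C4)] Let $\nn$ be the span of the operators $\partial_i^{p^j}$ on $\OO$ with $0\le j<n_i$. In type $K$ we replace $\partial_i$, for $i<d$, by $\partial_i\pm\xi_{i'}\partial_d$, where $i'$ is the index paired with $i$ and the sign is that of the contact bracket. Then $\nn$ is a restricted Lie algebra of dimension $|\un|$, and it acts on $\s$ by derivations.

There is a graded $\nn$-submodule $\OO'$ of $\OO$ such that $\s$ is the sum of the images of the following $\nn$-homomorphisms $\phi:\OO'\to\s$. In type $W$ they are $f\mapsto f\partial_i$. In type $S$ they are $f\mapsto\partial_j(f)\partial_i-\partial_i(f)\partial_j$. In types $H$ and $K$ there is one map, sending $f$ to its Hamiltonian or contact vector field. In type $M$ they are the five coordinate inclusions in $\OO\oplus W(2;\un)\oplus\widetilde W(2;\un)$. We have $\OO'=\OO$, except that in types $H$ and $K$ the top monomial may be omitted. Each $\phi$ sends distinct degrees to distinct degrees, and sends degrees greater than $4$ into $\s_{>2}$.

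\item[(C5)] Outside type $M$, every derivation of $\s$ of negative degree comes from $\nn$. In type $M$ this holds in degrees at most $-3$, and the derivations of degrees $-1$ and $-2$ span a space of dimension $3$.
\end{itemize}

A graded subalgebra of $\g$ is \textit{full} if it contains $\g_{\le2}$.

\begin{lemma}\label{full} A full subalgebra $\bb$ of a standard algebra $\g$ is standard, with the same type and the same $d$.
\end{lemma}

\begin{proof} Conditions $(a)$--$(d)$ pass from $\g$ to $\bb$, and $\dim\bb_2>\dim\bb_{-2}$. By Theorem \ref{recognition}, $\bb$ is of Cartan or Melikyan type with the natural grading. We have $\dim\bb_-=d$. Depths $2$ and $3$ characterise types $K$ and $M$. In depth $1$, the component of degree $1$ has dimension $d\binom{d+1}{2}$, $d\binom{d+1}{2}-d$ or $\binom{d+2}{3}$ according as the type is $W$, $(C)S$ or $(C)H$. These numbers distinguish the types that exist for a given $d$. Finally, $\bb_0=\g_0$ excludes $CS$ and $CH$.
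\end{proof}

\begin{lemma}\label{cohomology} If $\g$ is standard then $\dim H^i(\g_-,\g)=O(d^4)$ for $i\le 2$.
\end{lemma}

\begin{proof} In one variable, $\partial$ has a one-dimensional kernel and cokernel. So, by the K\"unneth formula, the span of the partial derivatives in $e$ variables has $i$-th cohomology of dimension $\binom ei$ with coefficients in the divided power algebra. This settles type $W$, where $\g\cong\OO^d$ as a $\g_-$-module.

A $\g_-$-module of dimension $O(d)$ has cohomology of dimension $O(d^4)$ in degrees at most $3$. By the long exact sequence we may therefore ignore submodules and quotients of dimension $O(d)$. In this way type $H$ reduces to the module $\OO$. Type $S$ follows because $S(d;\un)$ is the kernel of the divergence $\OO^d\to\OO$, whose image has codimension $1$.

In type $K$ we again reduce to $\OO$, and apply the Hochschild--Serre spectral sequence to the ideal $\g_{-2}$, which acts through $\partial_d$. The kernel and cokernel of $\partial_d$ are divided power algebras in $d-1$ variables, on which $\g_{-1}$ acts by the partial derivatives. In type $M$ we use the ideal $\g_{-3}$, over which $\g\cong\OO^5$.
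\end{proof}

For operators $w_0,\dots,w_{r-1}$ and $a\in\{0,\dots,p-1\}^r$, write $w^a:=w_0^{a_0}\cdots w_{r-1}^{a_{r-1}}$. We extend a linear form on $\g_j$ by zero on the other components.

\begin{lemma}\label{graded} Let $\g$ be standard, and let $w_0,\dots,w_{r-1}$ be linearly independent homogeneous derivations of $\g$ of negative degree.

$(i)$ If $j\le2$ and $0\ne\lambda\in\g_j^*$, then the forms $\lambda w^a$ span a space of dimension at least $p^r/2000-1$.

$(ii)$ Suppose that $\g$ is not of type $M$, and let $\tau=w_0^{p-1}\cdots w_{r-1}^{p-1}$. Then $\dim(\tau\g\cap\g_{-1})\ge d-r-2$.
\end{lemma}

\begin{proof} We may work over $\Fb$. The $w_i$ preserve $\s$. Their restrictions to $\s$ are independent, since $\s$ has trivial centraliser in $\g$. By (C5) we may regard them as independent elements of $\nn$, after discarding at most three of them in type $M$. Let $r'$ be the number that remain.

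Let $u(\nn)$ be the restricted enveloping algebra, and let $\delta\in\OO^*$ take the constant term. Every non-zero $\nn$-submodule of $\OO$ contains $1$, so $\delta u(\nn)=\OO^*$. Comparing dimensions, we see that $\theta\mapsto\delta\theta$ is a bijection $u(\nn)\to\OO^*$.

$(i)$ By (C1) and (C4), some $\lambda\phi$ is non-zero. It is supported in a single degree, which is at most $4$. So it is the restriction of some $\delta\theta$, where $\theta\neq0$ has degree at most $4$ in the Poincar\'e--Birkhoff--Witt (PBW) filtration. Extend the $w_i$ to a basis of $\nn$. The PBW graded algebra of $u(\nn)$ is the polynomial ring on this basis modulo $p$-th powers. Take the leading monomial of $\theta$ in the degree-lexicographic order, and let $b_i$ be the exponent of $w_i$ in it. The elements $\theta w^a$ with $a_i+b_i<p$ for all $i$ have distinct leading monomials, so they are independent. Their number is
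$$\prod_i(p-b_i)\ge\prod_i p\,2^{-b_i}\ge p^{r'}/16\ge p^r/2000.$$
Now $\lambda w^a\phi$ is the restriction of $\delta\theta w^a$ to $\OO'$, and restricting loses at most one dimension.

$(ii)$ As $\dim\g_{-1}\ge d-1$, it is enough to show that $\Lambda:=\{\lambda\in\g_{-1}^*:\lambda\tau=0\}$ has dimension at most $r+1$. Let $Y$ be the span of the $w_i$. By the PBW theorem, $\tau\ne0$ in $u(\nn)$, and $v\tau\ne0$ for all $v\in\nn\setminus Y$.

In type $W$, if $\lambda\ne0$ then some $\lambda\phi$ is a non-zero multiple of $\delta$. So $\Lambda=0$. In types $H$ and $K$, the form $\lambda\phi$ is the restriction of $\delta v_\lambda$, where $\lambda\mapsto v_\lambda$ is a linear injection of $\g_{-1}^*$ into $\nn$. The kernel of $\lambda\mapsto\delta v_\lambda\tau$ has dimension at most $r$, so $\dim\Lambda\le r+1$. In type $S$, let $0\ne\lambda\in\Lambda$. Then all the elements $\lambda(\partial_i)\partial_j-\lambda(\partial_j)\partial_i$ lie in $Y$. They span a space of dimension $d-1$, so $r+1\ge d\ge\dim\Lambda$.
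\end{proof}

\section{Proof of Theorem \ref{classical}}\label{secclassical}

We assume throughout this section that $n$ is large. Let $V$ be an $n$-dimensional space over $\Fb$, and let $G$ be $\mathrm{GL}(V)$, $\mathrm{Sp}(V)$ or $\mathrm{SO}(V)$. Let $\ell\ge(n-1)/2$ be its rank, and put $\G:=\Lie G$ and $\G':=[\G,\G]$. By \cite[\S IV.6]{Se}, we can choose $G$ and a Frobenius map $\sigma$ over $F$ so that $L$ is $(\G')^\sigma$ modulo its centre. We have $V=V_0\otimes_E\Fb$, where $V_0$ is the natural module. Here $E=\F_{q^2}$ in the unitary case and $E=F$ otherwise.

Until the last step, $x$ and $y$ are random elements of $\G^\sigma$, and $B$ is the $\Fb$-subalgebra of $\G$ that they generate. We begin with the sum over reducible subalgebras.

\begin{lemma}\label{reducible} The pair $x,y$ is reducible on $V_0$ with probability $O(nq^{-(n-2)})$.
\end{lemma}

\begin{proof} Let $U$ be a minimal non-zero invariant subspace, of dimension $j<n$. When $V_0$ carries a form, $U\cap U^\perp$ is invariant, so $U$ is non-degenerate or totally isotropic. Thus the candidates for $U$ form $O(n)$ orbits under the isometry group, or under $\mathrm{GL}(V_0)$ in the linear case.

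Let $q^e$ be the index in $\G^\sigma$ of the stabiliser of $U$. In the linear and non-degenerate cases, $e$ is $j(n-j)$ or $2j(n-j)$. In the totally isotropic cases, $j\le n/2$ and $e$ is $j(2n-3j)$ or $j(2n-3j\pm1)/2$. So $e\ge n-2$. By the order formulae for classical groups, the orbit of $U$ has $O(q^e)$ members. It therefore contributes $O(q^e\cdot q^{-2e})$ to the probability.
\end{proof}

Let $T$ be a $\sigma$-stable maximal torus of $G$, with root system $\Phi$ and standard characters $\epsilon_1,\dots,\epsilon_\ell$. We use the same letters for their differentials. The map $\sigma$ acts on the $\epsilon_i$ as $q$ times a signed permutation. Let $\pi\in S_\ell$ be the underlying permutation, and let $c(T)$ be its number of cycles.

A \textit{triple} is a $3$-element set of indices which contains $i$, $\pi i$ and $\pi^2i$ for some $i$. For a triple $I$, let $\Phi_I$ be the set of roots of the form $\pm\epsilon_i\pm\epsilon_j$ with distinct $i,j\in I$. Thus $|\Phi_I|\le12$.

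\begin{lemma}\label{local} Suppose that the pair $x,y$ is irreducible on $V_0$, and that $B$ contains the root spaces $\G_\alpha$, $\alpha\in\Phi_I$, for some $T$ and some triple $I$. Then $B\supseteq\G'$.
\end{lemma}

\begin{proof} Let $U$ be the sum of the weight spaces of $V$ with weights $\pm\epsilon_i$, $i\in I$, and let $U'$ be the sum of the others. The given root spaces generate a subalgebra $\mathfrak a$, equal to $\mathfrak{sl}_3$, $\mathfrak{sp}_6$ or $\mathfrak{so}_6$. It acts naturally on $U$ and kills $U'$.

We first rule out extension fields. As $V_0$ is irreducible, $V$ is a direct sum of simple $B$-modules $V_1,\dots,V_s$ which are permuted cyclically by the Frobenius map $f$ of $V$ over $E$. Since $U=\mathfrak aV=\bigoplus\mathfrak aV_j$ is a simple $\mathfrak a$-module, it lies in one $V_j$. The map $f$ permutes the indices of the weight spaces by $\pi^{\pm1}$ or $\pi^{\pm2}$, so $U\cap fU\neq0$. Hence $s=1$.

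Write $\G=\mathfrak d\oplus\mathfrak m$, where $\mathfrak d$ is block diagonal and $\mathfrak m$ is block off-diagonal for $V=U\oplus U'$. As an $\mathfrak a$-module, $\mathfrak m$ is $\Hom(U,U')\oplus\Hom(U',U)$ if $G=\mathrm{GL}(V)$, and is isomorphic to $\Hom(U,U')$ otherwise. The composition factors of $\mathfrak d$ are trivial or adjoint, and $U\not\cong U^*$ for $\mathfrak{sl}_3$. So $B$ is the sum of its intersections with these summands, and its intersection with $\Hom(U,U')$ is $\Hom(U,Y)$ for some $Y\subseteq U'$.

The algebra $B\cap\mathfrak d$ normalises $\Hom(U,Y)$, so it preserves $Y$. Thus $U\oplus Y$ is $B$-invariant, which forces $Y=U'$. If $G=\mathrm{GL}(V)$ we repeat the argument with $V^*$. Therefore $B$ contains $\mathfrak m+[\mathfrak m,\mathfrak m]$. This is a non-central ideal of $\G$, so it contains $\G'$.
\end{proof}

Next we attach a random torus to $x$. The comparison behind this is well known; see for instance \cite{Le}. Let $h\in\G^\sigma$ be semisimple. Its centraliser $C$ in $G$ is connected reductive, and the maximal tori $T$ with $h\in\Lie T$ are those of $C$. By a theorem of Steinberg \cite[Theorem 3.4.1]{Ca}, exactly $q^{\dim C-\ell}$ of them are $\sigma$-stable. By a theorem of Springer \cite{Sp}, this is also the number of nilpotent elements of $(\Lie C)^\sigma$.

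So we may fix a bijection $x\mapsto(T,h)$ from $\G^\sigma$ to the set of pairs with $T$ a $\sigma$-stable maximal torus and $h\in(\Lie T)^\sigma$, such that $h$ is the semisimple part of $x$. For random $x$ the torus $T$ is uniform, and given $T$ the element $h$ is uniform among the $q^\ell$ elements of $(\Lie T)^\sigma$. Put
$$u:=\frac{\ell\log q}{72\log n}.$$

\begin{lemma}\label{cycles} $\Pr(c(T)>u)\le q^{-n/300}$.
\end{lemma}

\begin{proof} Let $\mathcal W$ be the Weyl group, and let $T_w$ be a torus of type $w\in\mathcal W$. Put $\theta=\lceil\sqrt n\rceil$. The classification of $\sigma$-stable maximal tori \cite[\S3.3]{Ca} gives
$$\mathbb E\,\theta^{c(T)}=\frac{q^{\ell-\dim G}}{|\mathcal W|}\sum_{w\in\mathcal W}\frac{|G^\sigma|}{|T_w^\sigma|}\,\theta^{c(T_w)}.$$
We have $|G^\sigma|\le2q^{\dim G}$. Each cycle of length $e$ contributes a factor $q^e\pm1$ to $|T_w^\sigma|$, so $|T_w^\sigma|\ge2^{-c(T_w)}q^\ell$. For uniform $w$ the permutation $\pi$ is uniform in $S_\ell$. The generating function for the number of cycles now gives
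$$\mathbb E\,\theta^{c(T)}\le2\binom{\ell+2\theta-1}{\ell}\le2(n+1)^{2\theta}.$$
As $\theta^u\ge q^{\ell/144}$, the result follows from Markov's inequality.
\end{proof}

\begin{lemma}\label{roots} Condition on a torus $T$ with $c(T)\le u$. With probability at least $1-q^{-(\ell-4)/24}$, there is a triple $I$ such that $\G_\alpha\subseteq B$ for all $\alpha\in\Phi_I$.
\end{lemma}

\begin{proof} Divide all but at most two indices into \textit{blocks}, as follows. Each cycle of $\pi$ of length at least $3$ is a block, and the shorter cycles are grouped into blocks of size $3$ or $4$. There are at most $u$ blocks. Choose a triple $I$ in each.

Let $y_\alpha$ be the coordinate of $y$ in $\G_\alpha$. Call a block \textit{bad} if, for some $\alpha\in\Phi_I$,
\begin{equation}\label{bad} y_\alpha=0\quad\text{or}\quad(\alpha-\beta)(h)=0\ \text{ for some }\beta\in(\Phi\cup\{0\})\setminus\{\alpha\}.\end{equation}
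Suppose that a block is not bad, and let $\alpha\in\Phi_I$. Then $\G_\alpha$ is a whole eigenspace of $\ad h$, that is, a generalised eigenspace of $\ad x$. The projection onto it is a polynomial in $\ad x$. Applying this to $y$ gives $\G_\alpha\subseteq B$.

It remains to bound the probability that all blocks are bad. For each block $\Delta$ choose one of the linear forms in \eqref{bad}, and call it $\gamma_\Delta$. There are at most $n^{3u}=q^{\ell/24}$ ways to make all these choices. If $\gamma_\Delta$ vanishes at the $\sigma$-fixed point $(h,y)$, then so do its $\sigma$-conjugates. We claim that the conjugates of all the $\gamma_\Delta$ span a space of dimension at least $(\ell-2)/12$.

Define the \textit{$\Delta$-part} of $\gamma_\Delta=\alpha-\beta$ by deleting the $\epsilon_i$ with $i\notin\Delta$. It is non-zero, because $\alpha$ is the only root that agrees with $\alpha$ modulo $p$ in its two non-zero coordinates. The $\Delta$-part of $\gamma_\Delta=y_\alpha$ is $y_\alpha$ itself. In both cases it involves at most four indices. If $\Delta$ is a single cycle, then every index of $\Delta$ is involved in some conjugate. Otherwise $|\Delta|\le4$. So the conjugates of the $\Delta$-part span a space of dimension at least $|\Delta|/4$.

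Each $\gamma_\Delta$ involves at most two blocks other than $\Delta$. If the blocks are ordered at random, then with probability at least $1/3$ the form $\gamma_\Delta$ involves no block later than $\Delta$. So in some ordering the blocks with this property have total size at least $(\ell-2)/3$. Their forms and the conjugates make up a block triangular system, and the claim follows.

Hence all blocks are bad with probability at most $q^{\ell/24-(\ell-2)/12}=q^{-(\ell-4)/24}$.
\end{proof}

By Lemmas \ref{reducible}--\ref{roots}, we have $B\supseteq\G'$ outside an event of probability $O(q^{-n/300})$. Conditioning on $x,y\in\G'$ multiplies this bound by at most $q^2$. So two random elements fail to generate $L$ over $F$ with probability $O(q^{2-n/300})$.

Finally, we sum over the subfield subalgebras. Let $[F:F']=b$ be prime. The $F'$-forms of $L$ fall into at most two isomorphism classes \cite[\S IV.6]{Se}, and isomorphic forms are conjugate under $\Aut_F(L)$. The group $\Aut(\Lb)$ is the adjoint group extended by its graph automorphisms \cite{Ste}, so $|\Aut_F(L)|=O(q^{N+1})$. The stabiliser of a form contains a unipotent group of order at least $q^{N/(3b)}$, since there are at least $N/3$ positive roots. Each form has index $q^{N(1-1/b)}$. So a random pair lies in an $F'$-form with probability
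$$O\big(q^{N+1-N/(3b)-2N(1-1/b)}\big)=O(q^{1-N/6}).$$
There are fewer than $q$ choices of $F'$. By Lemma \ref{forms},
$$1-P(L)=O(q^{2-n/300}+q^{2-N/6}),$$
and Theorem \ref{classical} follows.

\section{Counting subalgebras of non-classical algebras}\label{seccount}

In this section and the next, $L$ is non-classical and $\g:=\gr L$. For a subalgebra $B$ of $L$, let $\gr B\subseteq\g$ be the graded algebra of the filtration $(B\cap L_i)$. An $F$-subalgebra $B$ is \textit{full} if $B+L_3=L$, that is, if $\gr B$ is full. Our aim is the following analogue of the zeta function estimate in \cite{SS}.

\begin{propn}\label{zeta} Let $\mathcal B$ consist of the proper full $F$-subalgebras and the subfield subalgebras of $L$. If $N$ exceeds an absolute constant then
$$\sum_{B\in\mathcal B}(|L|/|B|)^{-2}\le q^{-N/3}.$$
\end{propn}

We sort the subalgebras by their graded algebras. The first lemma is a counting form of the principle that deformations of a subalgebra are governed by $1$-cocycles; compare \cite{Ri}.

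\begin{lemma}\label{lift} Let $F'$ be a subfield of $F$ and let $\bb$ be a graded $F'$-subalgebra of $\g$. The number of $F'$-subalgebras $B$ of $L$ with $\gr B=\bb$ is at most $|Z^1(\bb,\g/\bb)|$, where cocycles are $F'$-linear.
\end{lemma}

\begin{proof} Identify $L$ with $\g$ as a filtered vector space, and let $\mathfrak c$ be a graded $F'$-complement to $\bb$. Each $B$ is the graph of a unique map $\psi=\sum_{e\ge1}\psi_e:\bb\to\mathfrak c$, where $\psi_e$ has degree $e$. Suppose that the maps $\psi,\psi'$ of two such subalgebras $B,B'$ agree in degrees below $e$, and put $\eta=\psi'_e-\psi_e$.

Let $a\in\bb_i$ and $b\in\bb_j$. We compute the bracket $z=[a+\psi'a,b+\psi'b]$ in $L$ modulo $B+L_{i+j+e+1}$. As $z$ lies in $B'\cap L_{i+j}$ and has component $[a,b]$ in degree $i+j$, it is congruent to $\eta[a,b]$. As $[a+\psi a,b+\psi b]\in B$, it is also congruent to $[\eta a,b]+[a,\eta b]$, with brackets taken in $\g$. So $\eta$ induces a cocycle $\bb\to\g/\bb$ of degree $e$.

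Thus, once $\psi_1,\dots,\psi_{e-1}$ are given, the number of choices for $\psi_e$ is at most the number of cocycles of degree $e$. Now multiply over $e$.
\end{proof}

\begin{lemma}\label{cocycles} $(i)$ The number of full $F$-subalgebras of $\g$ is $q^{O(\log^6N)}$.

$(ii)$ If $\bb$ is one of them, then $\dim Z^1(\bb,\g/\bb)\le\dim\g/\bb+O(\log^8N)$.

$(iii)$ $\dim\Der\g\le N+O(\log^8N)$.
\end{lemma}

\begin{proof} Let $\bb$ be full. Lemmas \ref{full} and \ref{cohomology} and the long exact sequence give
\begin{equation}\label{small}\dim H^i(\g_-,\g/\bb)=O(\log^4N)\qquad(i=0,1).\end{equation}
By Lemma \ref{full} and (C2), the dimensions of full subalgebras take $O(\log^2N)$ values.

Construct a chain $\g_-=\bb^0\subset\bb^1\subset\dots\subset\bb^s=\bb$ as follows. Let $a_j$ be a homogeneous element of $\bb\setminus\bb^{j-1}$ of least degree, and let $\bb^j$ be generated by $\bb^{j-1}$ and $a_j$. Then
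\begin{equation}\label{chain}[\g_-,a_j]\subseteq\bb^{j-1}.\end{equation}
After at most $5d^4$ steps the chain reaches the subalgebra generated by $\g_{\le2}$. From then on its terms are full, so there are $O(\log^2N)$ further steps. In particular $s=O(\log^4N)$.

By \eqref{chain}, $\bb^j$ is determined by $\bb^{j-1}$ and an element of $H^0(\g_-,\g/\bb^{j-1})$. Applying \eqref{small} to each of the further steps proves $(i)$.

Now let $Y$ be a $\bb$-module. If $\eta\in Z^1(\bb,Y)$ vanishes on $\bb^{j-1}$, then $\eta(a_j)\in H^0(\g_-,Y)$ by \eqref{chain}. If also $\eta(a_j)=0$, then $\eta$ vanishes on $\bb^j$. So the cocycles vanishing on $\g_-$ form a space of dimension at most $s\dim H^0(\g_-,Y)$. Therefore
$$\dim Z^1(\bb,Y)\le\dim Y+\dim H^1(\g_-,Y)+s\dim H^0(\g_-,Y).$$
For $(ii)$ take $Y=\g/\bb$ and use \eqref{small}. For $(iii)$ take $Y=\bb=\g$ and use Lemma \ref{cohomology}.
\end{proof}

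\begin{lemma}\label{codim} If $N$ exceeds an absolute constant, then every proper full $F$-subalgebra $B$ of $L$ has codimension at least $3N/4$.
\end{lemma}

\begin{proof} By Lemma \ref{full} and (C2), either $\dim B\le N/5+2d$ or $\dim L/B\le2d$. As $d=O(\log N)$, we need only exclude the second case.

Put $B^{0}=B$ and $B^{i+1}=\{z\in B^{i}:[L,z]\subseteq B^{i}\}$. Then $[B^{i},B^{j}]\subseteq B^{i+j}$. The intersection of the $B^i$ is a proper ideal of $L$, hence zero. So $B^{1}$ is nilpotent. It is the kernel of the action of $B$ on $L/B$, so $\gr B^{1}$ is a nilpotent ideal of $\gr B$ of codimension at most $4d^2$. By Lemma \ref{full}, (C1) and (C2), $\gr B$ also has a simple ideal of dimension at least $N-4d$. These two ideals meet trivially. Hence $N-4d\le4d^2$, which bounds $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zeta}] Let $\bb$ be a full subalgebra of $\g$ of codimension $e$. By Lemmas \ref{lift} and \ref{cocycles}$(ii)$, the $F$-subalgebras $B$ with $\gr B=\bb$ contribute at most $q^{e+O(\log^8N)}q^{-2e}$ to the sum. By Lemmas \ref{cocycles}$(i)$ and \ref{codim}, the proper full subalgebras contribute at most $q^{-3N/4+O(\log^8N)}$ in all.

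Now let $B$ be an $F'$-form of $L$, where $[F:F']=b$ is prime. The natural filtration of $\Lb$ also descends to $B$, so $\bb=\gr B$ is an $F'$-form of $\g$. The algebra $\bb_-$ is generated by $\bb_{-1}$. By condition $(c)$ of Theorem \ref{recognition},
$$\bb_i=\{a\in\g_i:[a,\bb_{-1}]\subseteq\bb_{i-1}\}\qquad(i\ge0).$$
So $\bb$ is determined by $\bb_{-1}$, for which there are at most $q^{d^2}$ choices. The $\bb$-module $\g/\bb$ is a sum of $b-1$ copies of $\bb$. Hence $|Z^1(\bb,\g/\bb)|=q^{(1-1/b)\dim\Der\g}$, while $|L|/|B|=q^{(1-1/b)N}$. There are fewer than $q$ choices of $F'$. By Lemmas \ref{lift} and \ref{cocycles}$(iii)$, the subfield subalgebras contribute at most $q^{-N/2+O(\log^8N)}$. Adding the two bounds gives the result.
\end{proof}

\section{Proof of Theorem \ref{cartan}}\label{seccartan}

In view of Proposition \ref{zeta}, we must estimate the probability that a random pair generates a full subalgebra.

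Identify $L$ with the ideal of inner derivations in $\D:=\Der_FL$. Thus $x^i$ denotes the operator $(\ad x)^i$, and $x^iu$ is its value at $u\in L$. Put
$$\D_i:=\{D\in\D:DL_j\subseteq L_{i+j}\text{ for all }j\}.$$
An element of $\D_i\setminus\D_{i+1}$ has \textit{degree} $i$. It induces a non-zero derivation of $\g$ of degree $i$, its \textit{symbol}. The space $\D_0$ is a restricted subalgebra of $\D$. Also $L\cap\D_0=L_0$, because $\g$ has trivial centre.

For $x\in L$, let $\rho(x)$ be the largest $r\ge0$ such that $x,x^p,\dots,x^{p^{r-1}}$ are linearly independent modulo $\D_0$. We first show that a large value of $\rho(x)$ is enough, and then that $\rho(x)$ is usually large.

\begin{lemma}\label{echelon} Let $\rho(x)\ge r$. For $0\le i<r$ there are elements $z_i\in x^{p^i}+\sum_{j<i}Fx^{p^j}$ of negative degree whose symbols $w_i$ are linearly independent.
\end{lemma}

\begin{proof} The affine space $x^{p^i}+\sum_{j<i}Fx^{p^j}$ does not meet $\D_0$. Choose $z_i$ in it of largest degree. If the symbols were dependent, we would have $w_i=\sum_{j<i}c_jw_j$ for some $i$, with all terms of the same degree. Then $z_i-\sum c_jz_j$ would have larger degree than $z_i$.
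\end{proof}

With this notation, put $e(a):=-\sum a_i\deg z_i$ for $a\in\{0,\dots,p-1\}^r$. The operator $z^a$ is a monic polynomial in $x$ of degree $\sum a_ip^i$. It maps $L_{j+e(a)}$ into $L_j$, and it induces $w^a$ on $\g$.

\begin{lemma}\label{cyclic} Fix $x\in L$ with $\rho(x)\ge r$, and let $y$ be random. The $F$-subalgebra generated by $x$ and $y$ fails to be full with probability at most $q^{5d^4+1-p^r/2000}$.
\end{lemma}

\begin{proof} If it is not full, then some non-zero $\lambda\in L^*$ vanishes on $L_3$ and on every $x^iy$. By (C1), at most $q^{5d^4}$ forms vanish on $L_3$. Fix a non-zero one, and let $j\le2$ be maximal with $\lambda(L_j)\neq0$. Then $\lambda$ induces a non-zero form $\overline\lambda$ on $\g_j$.

The form $\lambda z^a$ vanishes on $L_{j+e(a)+1}$ and induces $\overline\lambda w^a$ on $\g_{j+e(a)}$. Forms with independent leading terms are independent. So, by Lemma \ref{graded}$(i)$, the forms $\lambda x^i$ span a space of dimension at least $p^r/2000-1$. They all vanish at $y$ with probability at most $q^{1-p^r/2000}$.
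\end{proof}

To study $\rho(x)$, we divide $L$ into affine subspaces on which the $p^r$-th power map is affine modulo $\D_0$. Fix $r\ge0$, put $t:=p^r-1$, and define
$$A(x):=\{u\in L:x^iu\in L_0\text{ for }0\le i<t\}.$$

\begin{lemma}\label{perturb} Let $x\in L$ and $u\in A(x)$.

$(i)$ $A(x+u)=A(x)$.

$(ii)$ Modulo $\D_0$, we have $(x+u)^{p^i}\equiv x^{p^i}$ for $i<r$, and $(x+u)^{p^r}\equiv x^{p^r}+x^tu$.
\end{lemma}

\begin{proof} $(i)$ Let $v\in A(x)$. Since $x$ acts as a derivation, induction shows that $(x+u)^iv$ lies in the subalgebra generated by the $x^ju$ and $x^jv$ with $j\le i$. For $i<t$ this is contained in $L_0$. So $A(x)\subseteq A(x+u)$. In particular $-u\in A(x+u)$, and the reverse inclusion follows by symmetry.

$(ii)$ We argue as in Lazard elimination. In the free restricted Lie algebra on $X$ and $U$, put $U_j=(\ad X)^jU$. The restricted subalgebra generated by the $U_j$ is an ideal, so it contains $(X+U)^{p^i}-X^{p^i}$. This element is homogeneous of degree $p^i$, and $U_j$ has degree $j+1$. Its part that is linear in $U$ is
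$$\sum_{a+b=p^i-1}X^aUX^b=U_{p^i-1}.$$
Hence $(X+U)^{p^i}-X^{p^i}-U_{p^i-1}$ lies in the restricted subalgebra generated by the $U_j$ with $j<p^i-1$. Now substitute $x$ and $u$, and use that $x^ju\in\D_0$ for $j<t$.
\end{proof}

\begin{lemma}\label{larged} Suppose that $\g$ is not of type $M$. For random $x$ and every $r\ge0$,
$$\Pr(\rho(x)=r)\le q^{-(d-2r-2)}.$$
\end{lemma}

\begin{proof} By Lemma \ref{perturb}$(i)$, the sets $x+A(x)$ partition $L$. It suffices to prove the bound within each of them, and we may assume that the representative $x$ has $\rho(x)=r$. Put $Z=\D_0+\sum_{i<r}Fx^{p^i}$, so that $x^{p^r}\in Z$. By Lemma \ref{perturb}$(ii)$, an element $u\in A(x)$ satisfies $\rho(x+u)=r$ if and only if $x^tu\in Z$.

Take the $z_i$ from Lemma \ref{echelon}. Let $b=(p-1,\dots,p-1)$ and $e=e(b)$. If $a\ne b$ then $e(a)<e$, so $z^aL_{e-1}\subseteq L_0$. These $z^a$ span the polynomials in $x$ of degree less than $t$. Hence $L_{e-1}\subseteq A(x)$, and $x^tu\equiv z^bu$ modulo $L_0$ for $u\in L_{e-1}$.

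By Lemma \ref{graded}$(ii)$, the map $w^b:\g_{e-1}\to\g_{-1}$ has rank at least $d-r-2$. Since $L\cap\D_0=L_0$ and $\dim Z/\D_0=r$, the linear map $A(x)\to\D/Z$ given by $u\mapsto x^tu$ has rank at least $d-2r-2$. The result follows.
\end{proof}

For bounded $d$ we need a different estimate.

\begin{lemma}\label{smalld} There is an integer $R\ge1$ such that $N\le dp^{dR}$ and $\Pr(\rho(x)<R)\le q^{-1}$. If $L$ is restricted, we may take $R=1$.
\end{lemma}

\begin{proof} For $i\ge-1$, let $\M_i$ be the span of $\D_0$ and the elements $u^{p^j}$ with $u\in L$ and $0\le j\le i$. Since $L$ is an ideal of $\D$, we have $[u^{p^j},\D]\subseteq L$. Jacobson's formula therefore gives
$$(u^{p^j}+D)^p\equiv u^{p^{j+1}}+D^p\pmod L\qquad(u\in L,\ D\in\D).$$
So the $p$-th power map sends $\M_{i-1}$ into $\M_i$. By induction on $i\ge0$, the map
$$\chi_i:L\to\M_i/\M_{i-1},\qquad u\mapsto u^{p^i}+\M_{i-1},$$
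is additive. It is semilinear, so it is surjective. Moreover, $L_0\subseteq\ker\chi_i\subseteq\ker\chi_{i+1}$.

Let $R\ge1$ be least with $\chi_R=0$. If $L$ is restricted then $R=1$. If $x$ lies outside the proper subspace $\ker\chi_{R-1}$, then $\chi_i(x)\ne0$ for all $i<R$, and so $\rho(x)\ge R$.

Finally, $\M:=\M_{R-1}$ is a restricted subalgebra of $\D$ containing $L$, and $\dim\M/\D_0\le dR$. The restricted $\M$-module $L^*$ is simple, so it is generated by the $d$-dimensional $\D_0$-submodule $(L/L_0)^*$. The PBW theorem gives $N\le dp^{dR}$.
\end{proof}

We can now prove the theorem. Let $N$ be large and let $R\ge1$. Suppose that $x$ and $y$ do not generate $L$. By Lemma \ref{forms}, either the $F$-subalgebra that they generate is not full, or they lie in a member of $\mathcal B$. Apply Proposition \ref{zeta}, and apply Lemma \ref{cyclic} to each of $x$ and $y$. This gives
\begin{equation}\label{total}1-P(L)\le\Pr(\rho(x)<R)^2+2q^{5d^4+1-p^R/2000}+q^{-N/3}.\end{equation}

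For $(i)$, let $d$ be large. Then $\g$ is not of type $M$, and $N\ge5^d-d$. Take the least $R$ with $5^R\ge2000(6d^4+1)$, so that $R=O(\log d)$. Lemma \ref{larged} gives $\Pr(\rho(x)<R)\le2q^{-d+2R}$. By \eqref{total},
$$1-P(L)\le4q^{-2d+4R}+2q^{-d^4}+q^{-N/3}\le q^{-2d+O(\log d)}.$$
The lower bound is the probability that $x$ and $y$ both lie in $L_0$.

For $(ii)$, take $R$ from Lemma \ref{smalld}. The first term of \eqref{total} is at most $q^{-2}$. Since $p^R\ge(N/d)^{1/d}$, the other two have sum at most $q^{-N^{1/(2d)}}$ once $N$ is large in terms of $d$. This proves Theorem \ref{cartan}.

\section{Proof of Theorems \ref{main} and \ref{liminf} and Corollaries \ref{restricted} and \ref{twogen}}\label{secmain}

A random pair lies in a given subalgebra of index $m(L)$ with probability $m(L)^{-2}$. This is the lower bound in Theorem \ref{main}.

For the upper bound, recall that $m(L)\le q^d$ if $L$ is non-classical. By Theorem \ref{cartan}$(i)$, there is an absolute constant $d_0$ such that $1-P(L)\le q^{-d}\le m(L)^{-1}$ whenever $d\ge d_0$. Now let $N_0$ be a sufficiently large absolute constant, and suppose that $N\ge N_0$. If $L$ is non-classical with $d<d_0$, then Theorem \ref{cartan}$(ii)$ gives
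$$1-P(L)\le2q^{-2}\le2m(L)^{-2/d_0}.$$
If $L$ is classical, then $m(L)\le q^{2n}$ and Theorem \ref{classical} gives $1-P(L)\le m(L)^{-1/800}$. Finally, if $N<N_0$ then $m(L)\le q^{N_0}$, and Lemma \ref{bounded} gives
$$1-P(L)\le3N_0^2\,m(L)^{-1/(2N_0)}.$$
This proves Theorem \ref{main}.

Next, consider a sequence of algebras with $|L|\to\infty$. After passing to a subsequence, one of the following holds:
\begin{enumerate}
\item $N$ is bounded and $q\to\infty$;
\item $L$ is classical and $n\to\infty$;
\item $L$ is non-classical and $d\to\infty$;
\item $L$ is non-classical, $d$ is constant and $N\to\infty$.
\end{enumerate}
In the first three cases $P(L)\to1$, by Lemma \ref{bounded}, Theorem \ref{classical} and Theorem \ref{cartan}$(i)$ respectively. In the last case $P(L)\ge1-q^{-2}-o(1)$, by Theorem \ref{cartan}$(ii)$. Since $q\ge5$, we obtain $\liminf P(L)\ge24/25$. The algebras $W(1;n)$ over $\F_5$ have $P(L)\le24/25$ for all $n$. This proves Theorem \ref{liminf}.

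If the algebras in case (4) are restricted, then $N\le dp^d$ by Lemma \ref{smalld}. So $q\ge p\to\infty$, and again $P(L)\to1$. This proves Corollary \ref{restricted}.

Lastly, take $k=\F_p$ in Theorem \ref{liminf}. Then $P(L)>0$ whenever $|L|$ exceeds an absolute constant. There are only finitely many Lie rings of bounded order, so Corollary \ref{twogen} follows.

\begin{thebibliography}{99}

\bibitem{BJM} M. Barbieri, U. Jezernik and M. Mi\v{s}\v{c}i\v{c}, Diameter bounds for finite simple Lie algebras, arXiv:2509.15351.

\bibitem{BGP} G. Benkart, T. Gregory and A. Premet, The recognition theorem for graded Lie algebras in prime characteristic, \textit{Mem. Amer. Math. Soc.} \textbf{197} (2009), no. 920.

\bibitem{B} J.-M. Bois, Generators of simple Lie algebras in arbitrary characteristics, \textit{Math. Z.} \textbf{262} (2009), 715--741.

\bibitem{CJZ} O. Cantor, U. Jezernik and A. Zozaya, Two-generation of traceless matrices over finite fields, \textit{Linear Algebra Appl.} \textbf{713} (2025), 1--17.

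\bibitem{Ca} R. W. Carter, \textit{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem{CKS} R. K. Choudhary, H. Kishnani and A. Singh, $2$-generation of Chevalley Lie algebras over finite fields, arXiv:2610.35537.

\bibitem{D} J. D. Dixon, The probability of generating the symmetric group, \textit{Math. Z.} \textbf{110} (1969), 199--205.

\bibitem{KL} W. M. Kantor and A. Lubotzky, The probability of generating a finite classical group, \textit{Geom. Dedicata} \textbf{36} (1990), 67--87.

\bibitem{KMP} R. V. Kravchenko, M. Mazur and B. V. Petrenko, On the smallest number of generators and the probability of generating an algebra, \textit{Algebra Number Theory} \textbf{6} (2012), 243--291.

\bibitem{Ku} M. Kuranishi, On everywhere dense imbedding of free groups in Lie groups, \textit{Nagoya Math. J.} \textbf{2} (1951), 63--71.

\bibitem{Le} G. I. Lehrer, Rational tori, semisimple orbits and the topology of hyperplane complements, \textit{Comment. Math. Helv.} \textbf{67} (1992), 226--251.

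\bibitem{LS} M. W. Liebeck and A. Shalev, The probability of generating a finite simple group, \textit{Geom. Dedicata} \textbf{56} (1995), 103--113.

\bibitem{NP} P. M. Neumann and C. E. Praeger, Cyclic matrices over finite fields, \textit{J. London Math. Soc.} \textbf{52} (1995), 263--284.

\bibitem{PS1} A. Premet and H. Strade, Classification of finite dimensional simple Lie algebras in prime characteristics, \textit{Contemp. Math.} \textbf{413} (2006), 185--214.

\bibitem{PS2} A. Premet and H. Strade, Simple Lie algebras of small characteristic VI. Completion of the classification, \textit{J. Algebra} \textbf{320} (2008), 3559--3604.

\bibitem{Ri} R. W. Richardson, Deformations of subalgebras of Lie algebras, \textit{J. Differential Geom.} \textbf{3} (1969), 289--308.

\bibitem{Se} G. B. Seligman, \textit{Modular Lie Algebras}, Springer, 1967.

\bibitem{SS} D. Sercombe and A. Shalev, Random generation of associative algebras, arXiv:2009.01115.

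\bibitem{Sp} T. A. Springer, The Steinberg function of a finite Lie algebra, \textit{Invent. Math.} \textbf{58} (1980), 211--215.

\bibitem{Ste} R. Steinberg, Automorphisms of classical Lie algebras, \textit{Pacific J. Math.} \textbf{11} (1961), 1119--1129.

\bibitem{St} H. Strade, \textit{Simple Lie Algebras over Fields of Positive Characteristic I. Structure Theory}, de Gruyter, 2004.

\bibitem{SF} H. Strade and R. Farnsteiner, \textit{Modular Lie Algebras and Their Representations}, Marcel Dekker, 1988.

\end{thebibliography}

\end{document}
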